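\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\renewenvironment{proof}{\par\noindent{\bf Proof:}\ }{\ \rule{4pt}{4pt}\par\medskip}
\numberwithin{equation}{section}

\newcommand{\arrow}{\longrightarrow}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
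\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\Large\bf Symplectic resolutions and symplectic reflections\\[1mm]
in arbitrary characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.15\linewidth}
\begin{minipage}[t]{0.75\linewidth}
Verbitsky proved that a finite group $G\subset Sp(V)$ is generated by
symplectic reflections if the complex quotient $V/G$ has a symplectic
resolution. We prove this over an algebraically closed field of any
characteristic $p$, with no assumption on the order of $G$. Under the same
hypothesis, all exceptional divisors lie over fixed spaces of symplectic
reflections, and every element of order $p$ permutes a basis of $V$. If
$V=W\oplus W^*$, the invariants of $W$ form a polynomial ring. For every
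$p>0$, the theorem becomes false when ``symplectic resolution'' is replaced
by ``crepant resolution''.
\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{Symplectic desingularizations and modular quotients}

Throughout the paper, $k$ is an algebraically closed field of characteristic
$p\geq 0$, and $V$ is a $k$-vector space of dimension $2n$ with a
non-degenerate alternating form $\omega$. Let $G\subset Sp(V)$ be a finite
group. Then $\omega$ descends to a rational 2-form on $X=V/G$. A proper
birational morphism $Y\arrow X$, with $Y$ smooth, is called a
{\bf symplectic resolution} if this form is regular and non-degenerate on $Y$.

Over $\C$, Verbitsky \cite{V} showed that such a resolution can exist only if
$G$ is generated by {\bf symplectic reflections}, that is, by elements $g$
with $\rk(g-1)=2$. The case $V=W\oplus W^*$ is due to Kaledin \cite{K}.
Verbitsky's theorem is the starting point of the classification of complex
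quotients with a projective symplectic resolution. This classification was
pursued in \cite{GK}, \cite{Be}, \cite{BS} and elsewhere, and reduced to
finitely many groups in \cite{BST1}, \cite{BST2}. All these results concern
characteristic zero. Symplectic resolutions in characteristic $p$ are used by
Bezrukavnikov and Kaledin \cite{BK}, who obtain them by reduction modulo a
large prime. However, they also exist in the {\bf modular} case, when $p$
divides $|G|$.

\begin{example}\label{hilb}
The Hilbert scheme of $n$ points in the plane is smooth over $\Z$. Its natural
2-form is regular and non-degenerate over $\Q$, and also on the locus of
distinct points. What remains has codimension $\geq2$. Hence $(k^2)^n/S_n$
has a symplectic resolution in every characteristic.
\end{example}

The proof in \cite{V} rests on three facts: fixed subspaces are symplectic,
symplectic resolutions are semismall, and elements of $G$ are diagonalizable.
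The first and the third are false in the modular case. For instance, the
fixed space of $S_p$ in Example \ref{hilb} is isotropic. The proofs of the
second use Hodge theory and generic smoothness. We know of no earlier version
of the theorem for modular quotients.

\subsection{Symplectic reflections in arbitrary characteristic}

Our main result removes every hypothesis on the characteristic. As in
\cite{V}, the resolution need not be projective.

\begin{theorem}\label{main}
Let $G\subset Sp(V)$ be a finite group, in any characteristic. If $V/G$ has a
symplectic resolution, then $G$ is generated by symplectic reflections, and so
is the stabilizer of every vector of $V$.
\end{theorem}

\begin{proof}
See Subsection \ref{sub_main}.
\end{proof}

The proof gives further information on the resolution and on the group.

\begin{theorem}\label{second}
Let $\pi:\;Y\arrow V/G$ be a symplectic resolution.
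\begin{description}
\item[(i)] Every exceptional prime divisor of $\pi$ is mapped onto the image
of $V^g$, for some symplectic reflection $g\in G$.
\item[(ii)] An element of $G$ of order $p>0$ has Jordan blocks of sizes $1$
and $p$ only, and the number of blocks of size $p$ is even.
\item[(iii)] If $p>n$, then $p$ does not divide $|G|$, and $\pi$ is semismall.
\end{description}
\end{theorem}

\begin{proof}
These are Theorem \ref{divisors}, Proposition \ref{jordan} and
Corollary \ref{semismall}.
\end{proof}

By Example \ref{hilb}, the bound $p>n$ in the first assertion of (iii) is
sharp. By (ii), for odd $p$ all symplectic reflections in $G$ have order prime
to $p$. In particular, $G$ then has no non-trivial quotient which is a
$p$-group.

For $G\subset GL(W)$ acting on $W\oplus W^*$, Theorem \ref{main} says that $G$
is generated by pseudo-reflections of $W$. In the modular case this does not
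imply that $W/G$ is smooth (see \cite{KM}). Nevertheless, Kaledin's theorem
holds in its strong form.

\begin{theorem}\label{polynomial}
Let $G\subset GL(W)$ be a finite group, in any characteristic. If
$(W\oplus W^*)/G$ has a symplectic resolution, then $k[W]^G$ is a polynomial
ring.
\end{theorem}

\begin{proof}
See Subsection \ref{sub_poly}.
\end{proof}

Over $\C$, a crepant resolution of $V/G$ is symplectic
(\cite{V}, Theorem 2.5). This does not extend. For each $p>0$ there is a group
$G\neq1$ without symplectic reflections whose quotient has a projective
crepant resolution (Examples \ref{odd_example} and \ref{two_example}).

The last step of our proof follows \cite{V}, including an argument attributed
there to Bogomolov. Lifting group actions to the resolution and passing to
stabilizers are ideas of \cite{K}, which need different proofs here. The main
new step is Theorem \ref{second} (i). It is proved by evaluating $\omega$ on
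wildly ramified twisted arcs, a notion taken from the wild McKay
correspondence of Yasuda and Wood (\cite{Y}, \cite{WY}).

We do not settle the following two questions.

\begin{question}
Is a symplectic resolution of $V/G$ semismall when $p\leq n$? In this range we
prove the semismall inequality only for divisors.
\end{question}

\begin{question}
Does every modular quotient with a symplectic resolution become, after
multiplication by a vector space, a product of a non-modular quotient and of
symmetric powers of surfaces?
\end{question}

\subsection{Contents}

\begin{itemize}
\item Section \ref{sec_res} compares crepant and symplectic resolutions, lifts
scalings and translations to a resolution, and bounds the central fibre.
\item Section \ref{sec_arcs} restricts the $p$-subgroups of $G$ by means of
twisted arcs.
\item Section \ref{sec_div} locates the exceptional divisors.
\item Section \ref{sec_main} contains the proofs of Theorems \ref{main} and
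\ref{polynomial}.
\end{itemize}

\section{Symplectic resolutions}\label{sec_res}

\subsection{Crepant and symplectic resolutions}

Let $X=V/G=\Spec k[V]^G$. The extension $k(V)/k(X)$ is Galois, so invariant
rational forms on $V$ are the same as rational forms on $X$. We write
$\Pf\omega$ for the volume form given by the Pfaffian of $\omega$.

\begin{definition}
Let $X'\subset X$ be open. A {\bf resolution} of $X'$ is a proper birational
morphism $\pi:\;Y\arrow X'$ from a smooth variety. It is {\bf crepant} if
$\Pf\omega$ is regular and nowhere zero on $Y$. It is {\bf symplectic} if
$\omega$ is regular and non-degenerate on $Y$.
\end{definition}

A symplectic resolution is crepant. Over the image of the locus where $G$ acts
freely, a crepant resolution is \'etale, hence an isomorphism. The next two
examples are not used in the proofs. The first resolution is known; see
\cite{FL}.

\begin{example}\label{odd_example}
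Let $p$ be odd, $n=p$, $\omega=\sum dx_i\wedge dy_i$, and let $G=\Z/p$ act by
$(x,y)\mapsto(x,y+x)$. The fixed space has codimension $p>2$. Blow it up. In
the chart $x_1=t$, $x_i=ts_i$, the quotient by $G$ is an affine space with
coordinates
\[ t,\qquad s_i,\qquad y_i-s_iy_1\quad(i\geq2),\qquad y_1^p-t^{p-1}y_1 . \]
The blow-up and the quotient map both have Jacobian $\pm t^{p-1}$. So the
quotient of the blow-up is a projective crepant resolution of $V/G$.
\end{example}

\begin{example}\label{two_example}
Let $p=2$. Let $V$ consist of pairs $(x,y)$ of $2\times2$ matrices, with the
symplectic form defined by the duality
$\langle x,y\rangle=(x^Ty)_{12}+(x^Ty)_{21}$. For a symmetric matrix $B$ we
have $\langle x,Bx\rangle=0$, so $(x,y)\mapsto(x,y+Bx)$ is symplectic. Let
$G\cong(\Z/2)^3$ be generated by a general basis $B_1,B_2,B_3$ of the
symmetric matrices. The seven non-zero matrices in $G$ are invertible, so
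their fixed space has codimension 4.

Blow up $\{x=0\}$, and write locally $x=t\bar x$, where $t$ is an entry of $x$.
The vectors $B_i\bar x$ lie in the 3-dimensional annihilator of $\bar x$. Their
determinant is a section of ${\cal O}_{\mathbb P^3}(2)$ vanishing exactly on
the smooth quadric $\det\bar x=0$, where they span a plane. After renumbering,
in a suitable local frame of the $y$-space they are
\[ (1,0,0,0),\qquad(0,1,0,0),\qquad(a,b,\varepsilon,0),\qquad
   \varepsilon=\det\bar x. \]
On the quadric $(a,b)\notin\F_2^2$, since there $aB_1+bB_2+B_3$ is singular.
The quotient by the first two generators has fibre coordinates $y_1^2+ty_1$,
$y_2^2+ty_2$, $y_3$, $y_4$, and the Jacobian is $t^2$. The third generator acts
on this quotient as the translation by
\[ t\cdot\big((a^2+a)t,\ (b^2+b)t,\ \varepsilon,\ 0\big). \]
Blow up the smooth locus $t=\varepsilon=0$, and let $\tau$ be a local equation
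of the new divisor. The translation vector becomes $t\tau$ times a nowhere
vanishing vector. So the last quotient is smooth, with Jacobian $t\tau$. The
total Jacobian $t^3\tau$ equals that of the two blow-ups. Hence $V/G$ has a
projective crepant resolution.
\end{example}

\begin{remark}
In Example \ref{two_example}, the form $\omega$ is symplectic at the generic
point of the first exceptional divisor. Indeed, choose quadratic forms $q_i$
with $dq_i=\langle dx,B_ix\rangle$, and write
$\langle dx,y\rangle=\eta\,dt+\sum\sigma_i\,dq_i$. Then
\[ \omega=d\eta\wedge dt+\sum d\big(t^2(\sigma_i^2+\sigma_i)\big)\wedge d(q_i/t^2) \]
is regular there, and it is non-degenerate by crepancy. Yet this divisor lies
over a subspace of codimension 4. Thus Theorem \ref{second} (i) cannot be
proved by looking only at the generic point of the divisor.
\end{remark}

\subsection{Group actions on a resolution}

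\begin{proposition}\label{equivariant}
Let $\Gamma$ be a connected algebraic group generated by tori. Assume that it
acts on $V$ by affine transformations which commute with $G$ and multiply
$\omega$ by constants. Let $X'\subset X$ be an open set meeting every
$\Gamma$-orbit. Then any symplectic resolution $\pi:\;Y'\arrow X'$ extends to
a $\Gamma$-equivariant symplectic resolution of $X$.
\end{proposition}

\begin{proof}
{\it Step 1.} Consider the divisorial valuations of $k(X)$ which have centre of
codimension $\geq2$ on $X$ and along which $\Pf\omega$ has order $0$. Those
whose centre meets $X'$ are exactly the exceptional divisors of $\pi$, because
$\Pf\omega$ vanishes along any divisor exceptional over the smooth variety
$Y'$. Finitely many translates of $X'$ cover $X$, so there are finitely many
such valuations. The group $\Gamma(k)$ permutes them. It is generated by
divisible subgroups, so it fixes each of them.

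{\it Step 2.} We show that the rational action
$a:\;\Gamma\times Y'\dashrightarrow Y'$ is regular along $\{1\}\times Y'$. It
suffices to prove that $a^*f$ is regular at $(1,y)$ for every
$f\in{\cal O}_{Y',y}$. Write $f=h_1/h$ with $h_1,h\in k[X]$. By Step 1,
\[ \operatorname{div}(a^*h)=\sum_E\ord_E(h)\,(\Gamma\times E)+D, \]
where $E$ runs over the exceptional divisors and $D$ is effective. Restricting
this equality to $\{1\}\times Y'$, we see that $D$ contains no $\{1\}\times E$.

Suppose that a polar prime divisor $D_0$ of $a^*f$ passes through $(1,y)$. It
is not of the form $\Gamma\times E$, since the order of $a^*f$ along that
divisor is $\ord_Ef$, which is non-negative if $y\in E$. So $D_0\subset D$.
Being Cartier, $D_0$ contains $\{1\}\times\Delta$ for some prime divisor
$\Delta\ni y$, and $\Delta$ is not exceptional. At the generic point of
$\Delta$, the map $\pi$ is an isomorphism and $f$ is regular. As $\Gamma$ acts
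regularly on $X$, the function $a^*f$ is regular at the generic point of
$\{1\}\times\Delta$. This is a contradiction.

{\it Step 3.} Let $x\in X'$. By Step 2 and properness, there is an open
neighbourhood $\Gamma_x$ of $1$ whose elements are regular on the preimage of
a neighbourhood of $x$. Such an element rescales $\Pf\omega$, so it is \'etale
there. Being proper and birational, it is an isomorphism over a neighbourhood
of $x$.

Now let $\gamma\in\Gamma(k)$ be any element with $\gamma x\in X'$. The open
sets $\Gamma_x$ and $\Gamma_{\gamma x}\gamma$ meet. Hence
$\gamma=\gamma_2^{-1}\gamma_1$ with $\gamma_1\in\Gamma_x$ and
$\gamma_2\in\Gamma_{\gamma x}$, and $\gamma$ is also an isomorphism over a
neighbourhood of $x$. Therefore the translates of $Y'\arrow X'$ glue to a
symplectic resolution $Y\arrow X$, on which $\Gamma(k)$ acts by automorphisms.
The action map is regular along $\{1\}\times Y$ by Step 2, hence everywhere.
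\end{proof}

Let $\Gm\ltimes V^G$ act on $V$ by scalings and translations. It is generated
by the scalings centred at points of $V^G$. We call a resolution of $V/G$
{\bf equivariant} if this action lifts to it.

\begin{corollary}\label{stabilizer}
Let $Y\arrow V/G$ be a symplectic resolution, $v\in V$, and $H=G_v$. Choose a
maximal non-degenerate subspace $V_0\subset V^H$, and put $V_1=V_0^\perp$. Then
$V_1/H$ has an equivariant symplectic resolution $Y_1$ such that
$V_0\times Y_1\arrow V/H$ coincides with the pullback of $Y$ over a
neighbourhood of $v$.
\end{corollary}

\begin{proof}
The map $V/H\arrow V/G$ is \'etale on a neighbourhood $X'$ of the image of $v$.
So $Y$ pulls back to a symplectic resolution of $X'$. Every orbit of
$\Gm\ltimes V^H$ has $v$ in its closure. By Proposition \ref{equivariant}, the
pullback extends to an equivariant resolution $Y_H$ of $V/H=V_0\times V_1/H$.
The projection $Y_H\arrow V_0$ commutes with translations. Hence
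$Y_H=V_0\times Y_1$, where $Y_1$ is the fibre over $0$, and $Y_1$ has the
required properties.
\end{proof}

We use the Bia\l ynicki-Birula decomposition, which holds in any
characteristic (\cite{BB}, together with \cite{Su}). Let $\Gm$ act on a smooth
variety $Y$, and let $F$ be a connected component of the fixed locus. Then $F$
is smooth. The points $y$ with $\lim_{t\to0}ty\in F$ form a locally closed
subvariety, which is a bundle of affine spaces over $F$. Its dimension is the
number of non-negative weights of $TY$ along $F$. The same holds for
$t\to\infty$ and the non-positive weights. The next argument is standard.

\begin{lemma}\label{core}
If $\pi:\;Y\arrow V/G$ is an equivariant symplectic resolution, then
$\dim\pi^{-1}(0)\leq n$.
\end{lemma}

\begin{proof}
The form $\omega$ has weight 2. So at a fixed point of $\Gm$ it pairs the
tangent weights $j$ and $2-j$, and at most $n$ weights are non-positive. Since
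$\pi^{-1}(0)$ is proper, each of its points has a limit as $t\to\infty$.
\end{proof}

\section{Twisted arcs and elements of order $p$}\label{sec_arcs}

\subsection{The symplectic form on twisted arcs}

\begin{definition}\label{arc}
Let $R\supset k$ be a discrete valuation ring with fraction field $K$, and
$H\subset G$ an abelian subgroup. Let $\Spec K'\arrow\Spec K$ be an $H$-torsor,
possibly disconnected, and $R'$ the integral closure of $R$ in $K'$. A
{\bf twisted arc} is an element $m\in V\otimes_kR'$ such that
$(1\otimes h)m=(h\otimes1)m$ for all $h\in H$.
\end{definition}

By Galois descent, the twisted arcs form a free $R$-module of rank $2n$, and
any basis of it is a $K'$-basis of $V\otimes K'$.

In the rest of this section we assume that $p>0$ and that $V/G$ has a
symplectic resolution $Y$. We take
\[ R=k(w)[t]_{(t)},\qquad K=k(w,t). \]
The derivations $\partial_t$ and $\partial_w$ extend uniquely to $K'$.

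\begin{lemma}\label{regular}
For any twisted arcs $m,m'$, the elements $\omega(m,\partial_wm')$ and
$\omega(\partial_tm',\partial_wm')$ lie in $R$.
\end{lemma}

\begin{proof}
Choose a basis $m_1,\dots,m_{2n}$ of twisted arcs and indeterminates $z_i$. Put
$\tilde m=m'+\sum z_im_i$. Invariant polynomials take values in $R[z]$ on
$\tilde m$. So $\tilde m$ defines a morphism $\Spec{\cal O}\arrow V/G$, where
${\cal O}$ is the discrete valuation ring $R[z]_{(t)}$. This morphism is
dominant, because the $m_i$ form a basis of $V\otimes K'$. By properness it
lifts to $Y$. Hence the pullback of $\omega$ is a regular form on
$\Spec{\cal O}$.

The module $\Omega^1_{{\cal O}/k}$ is free on $dt$, $dw$, $dz_i$. The
coefficients of $dz_i\wedge dw$ and $dt\wedge dw$ in the pullback are
$\omega(m_i,\partial_w\tilde m)$ and
$\omega(\partial_t\tilde m,\partial_w\tilde m)$. They lie in
$K[z]\cap{\cal O}=R[z]$. Now put $z=0$.
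\end{proof}

We apply this to Artin--Schreier torsors. Let $g_1,\dots,g_r$ be a basis of a
subgroup $H\cong(\Z/p)^r$ of $G$. Assume that every product of $p$ operators
$g_i-1$, with repetitions allowed, is zero. Then the exponential and the
logarithm, truncated below degree $p$, satisfy the usual identities on the
algebra generated by these operators. In particular, $N_i:=\log g_i$ is
skew-adjoint with respect to $\omega$. For $f_1,\dots,f_r\in K$ put
\[ K'=K[\sigma_1,\dots,\sigma_r]/(\sigma_i^p-\sigma_i-f_i),\qquad
   T=\exp\Big(\sum\sigma_iN_i\Big), \]
where $g_i$ adds $1$ to $\sigma_i$ and fixes the other generators. The Galois
action of $g_i$ takes $T$ to $g_iT$. The operator $T$ preserves $\omega$, and
$\partial_wT=-T\sum(\partial_wf_i)N_i$. So for $v,v'\in V$, Lemma \ref{regular}
gives
\begin{equation}\label{AS}
t^aTv,\ t^bTv'\in V\otimes R'\quad\Longrightarrow\quad
t^{a+b}\sum_i(\partial_wf_i)\,\omega(v,N_iv')\in R.
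\end{equation}

\subsection{Restrictions on $p$-subgroups}

\begin{proposition}\label{jordan}
Let $g\in G$ have order $p$. Then its Jordan blocks have size $1$ or $p$, and
the number of blocks of size $p$ is even. If $p=2$, then $\omega(v,gv)=0$ for
all $v\in V$.
\end{proposition}

\begin{proof}
Take $r=1$, $N=\log g$ and $f=w/t^p$, so that $t\sigma\in R'$. If $N^2v=0$ and
$N^{p-1}v'=0$, then \eqref{AS} applies with $a=1$, $b=p-2$. It gives
$t^{-1}\omega(v,Nv')\in R$, that is, $\omega(v,Nv')=0$. Thus
\[ N(\ker N^2)\subset(\ker N^{p-1})^\perp=\im N^{p-1}. \]
This excludes blocks of sizes $2,\dots,p-1$.

The number of blocks of size $p$ is the rank of the form
$\omega(v,N^{p-1}v')$. It suffices to show that this form is alternating. For
odd $p$, this holds because $N^{p-1}$ is self-adjoint. For $p=2$, take the
twisted arc $m=tv+t\sigma Nv$. We have $\partial_t\sigma=0$ and
$\partial_w\sigma=t^{-2}$, so
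$\omega(\partial_tm,\partial_wm)=t^{-1}\omega(v,Nv)$. By Lemma \ref{regular},
$\omega(v,gv)=\omega(v,Nv)=0$.
\end{proof}

An element $g\in Sp(V)$ with $\rk(g-1)=1$ is a transvection. It has order $p$,
or infinite order in characteristic zero. So in any characteristic, {\it a
group whose quotient has a symplectic resolution contains no transvections.}

\begin{corollary}\label{semismall}
If $p>n$, then $p$ does not divide $|G|$, and $Y\arrow V/G$ is semismall.
\end{corollary}

\begin{proof}
By Proposition \ref{jordan}, an element of order $p$ forces $2n\geq2p$. If
$p\nmid|G|$, then $V^H$ is non-degenerate for each stabilizer $H=G_v$. By
Corollary \ref{stabilizer} and Lemma \ref{core}, the fibre over the image of
$v$ has dimension at most $\frac12\codim V^H$.
\end{proof}

We need two more statements in characteristic 2.

\begin{lemma}\label{order4}
Let $p=2$, $g\in G$ and $N=g-1$. If $N^3=0$, then $N^2=0$.
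\end{lemma}

\begin{proof}
Otherwise $g$ has order 4. Put $f=w/t^4$, and define a
$\langle g\rangle$-torsor by
\[ \sigma_1^2+\sigma_1=f,\qquad\sigma_2^2+\sigma_2=f\sigma_1,\qquad
   g(\sigma_1,\sigma_2)=(\sigma_1+1,\ \sigma_2+\sigma_1). \]
Then $t^2\sigma_1$ and $t^3\sigma_2$ lie in $R'$. The Galois action of $g$
takes $T=1+\sigma_1N+\sigma_2N^2$ to $gT$. So $t^3Tv$ is a twisted arc for
every $v\in V$.

The adjoint of $N$ is $N^*=g^{-1}-1=N+N^2$, which gives $T^*T=1+fN^2$. Also
$\partial_w\sigma_1=t^{-4}$ and $\partial_w\sigma_2=t^{-4}(\sigma_1+f)$, so
$\partial_wT=t^{-4}T(N+fN^2)$. Therefore
\[ \omega\big(t^3Tv,\ \partial_w(t^3Tv')\big)
   =t^2\omega(v,Nv')+wt^{-2}\omega(v,N^2v'). \]
By Lemma \ref{regular}, $N^2=0$.
\end{proof}

\begin{lemma}\label{independent}
Let $p=2$, and let $P\subset G$ be a subgroup fixing a Lagrangian subspace
pointwise. Then $P$ is elementary abelian. If $g_1,\dots,g_r\in P$ are
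independent over $\F_2$, and $v\in V$ has trivial stabilizer in $P$, then the
vectors $(g_i-1)v$ are linearly independent over $k$.
\end{lemma}

\begin{proof}
For $g\in P$, the operator $g-1$ kills the Lagrangian subspace and maps $V$
into it. So all products $(g-1)(h-1)$ vanish, and $g\mapsto g-1$ is additive.
This proves the first claim.

Put $N_i=g_i-1$, and suppose that $\sum\lambda_iN_iv=0$. Take
$f_i=\lambda_i^2w/t^4$. Then $t^2\sigma_i\in R'$ and $T=1+\sum\sigma_iN_i$.
Each coordinate of $Tv-v$ has the form $\ell=\sum c_i\sigma_i$ with
$\sum c_i\lambda_i=0$. Hence $\ell^2=\sum c_i^2\sigma_i$, and $t\ell\in R'$. So
\eqref{AS} applies with $a=1$, $b=2$ and any $v'$. It gives
$\sum\lambda_i^2N_iv=0$.

Thus the space of linear relations between the $N_iv$ is stable under
Frobenius, so it is defined over $\F_2$. A non-zero relation over $\F_2$ would
give a non-trivial element of $P$ fixing $v$.
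\end{proof}

\section{Exceptional divisors}\label{sec_div}

In this section $p$ is arbitrary again. We prove the following substitute for
semismallness.

\begin{theorem}\label{divisors}
Let $\pi:\;Y\arrow V/G$ be a symplectic resolution, and $E\subset Y$ an
exceptional prime divisor. Then $\pi(E)$ is the image of $V^g$ for some
symplectic reflection $g\in G$.
\end{theorem}

It follows from a special case, in which the fixed space is isotropic.

\begin{proposition}\label{isotropic}
Assume that $G\neq1$ and that $A=V^G$ is isotropic. Let $Y\arrow V/G$ be an
equivariant symplectic resolution. If some prime divisor $E\subset Y$ is mapped
into the image of $A$, then $\codim_VA=2$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{divisors}:}
Let $Z\subset V$ be a component of the preimage of $\pi(E)$. Let $v\in Z$ be a
general point and $H=G_v$. Then $Z\subset V^H$. We have $H\neq1$, since $\pi$
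is an isomorphism over the free locus. In the notation of Corollary
\ref{stabilizer}, the pullback of $E$ gives a prime divisor
$E_H\subset V_0\times Y_1$ which is mapped onto the image of $Z$. It is a
component of the locus lying over $V^H$. So it is stable under translations by
$V^H$, and $Z=V^H$. The subspace $V_1^H$ is isotropic. Proposition
\ref{isotropic}, applied to $Y_1$, gives $\codim V^H=2$. Since $H$ contains no
transvections, any $g\neq1$ in $H$ is a symplectic reflection with $V^g=Z$.
\rule{4pt}{4pt}

\medskip

The next three subsections prove Proposition \ref{isotropic}. If $n=1$, then
$A=0$, as there are no transvections. So we assume that $n\geq2$.

\subsection{Two estimates}

Every point of $Y$ lying over $A$ is a translate of a point of the central
fibre. By Lemma \ref{core}, $2n-1=\dim E\leq\dim A+n$. Since $A$ is isotropic,
\begin{equation}\label{dimA}
\dim A\in\{n,\ n-1\},\qquad\dim A^\perp/A\in\{0,\ 2\}.
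\end{equation}

Extend the valuation $\ord_E$ to $k(V)$, and let $\kappa'/\kappa$ be the
extension of residue fields, with $\kappa=k(E)$. Put
$r=\dim\Omega^1_{\kappa'/\kappa}$. The restriction of $\omega$ to the
hypersurface $E$ has rank $2n-2$. The tangent map of
$\Spec\kappa'\arrow\Spec\kappa$ has image of codimension $r$. So the pullback
of $\omega$ to $\Spec\kappa'$ has rank at least $2n-2-2r$.

On the other hand, this pullback is induced by a map
$\Spec\kappa'\arrow A\subset V$. It is zero, because $A$ is isotropic. Hence
$r\geq n-1>0$, and in particular $p>0$. The inseparable degree of
$\kappa'/\kappa$ is divisible by $p^r$ and divides $|G|$. So a Sylow
$p$-subgroup $P\subset G$ satisfies
\begin{equation}\label{sylow}
|P|\geq p^{\,n-1}.
\end{equation}

For $g\in P$, the nilpotent operator $g-1$ maps $V$ into $A^\perp$ and kills
$A$. By \eqref{dimA},
\begin{equation}\label{ranks}
\rk(g-1)^2\leq\dim A^\perp/A\leq2,\qquad\rk(g-1)^3\leq1,\qquad(g-1)^4=0.
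\end{equation}

\subsection{Odd characteristic}

We show that odd $p$ is impossible. By Proposition \ref{jordan}, an element of
order $p$ has a Jordan block of size $p$. So \eqref{ranks} forces $p=3$ and
$\dim A^\perp/A=2$.

Let $g\in P$, $g\neq1$. The element $g^3=1+(g-1)^3$ is not a transvection, so
$g^3=1$. Put $N_g=\log g$. By Proposition \ref{jordan} and \eqref{ranks},
$N_g^2$ has rank 2. Hence
\[ N_gV+A=A^\perp,\qquad\ker N_g\cap A^\perp=A. \]
Since $N_g^3=0$, the first equality gives $N_g^2A^\perp=0$. The second then
gives $N_gA^\perp\subset A$. Thus $N_g$ induces an injective map
\[ \alpha_g:\;A^\perp/A\arrow A, \]
which is also the map induced by $g-1$. In particular $n\geq3$, and $|P|\geq9$
by \eqref{sylow}. The map $g\mapsto\alpha_g$ is an injective homomorphism, so
$P$ is elementary abelian. Every product of three operators $g-1$, $g\in P$,
is zero.

Choose $g,h\in P$ independent over $\F_3$. We have
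$N_gN_h=-\alpha_g\alpha_h^*$, where the adjoint
$\alpha_h^*:\;V\arrow A^\perp/A$ is surjective. Since $N_g$ and $N_h$ commute,
$\alpha_g\alpha_h^*=\alpha_h\alpha_g^*$. Hence $\alpha_g$ and $\alpha_h$ have
the same image, and $\alpha_h=\alpha_g\varphi$ with $\varphi=\varphi^*$. In odd
characteristic, a self-adjoint operator on a symplectic plane is a scalar. So
\[ \alpha_h=\lambda\alpha_g,\qquad\lambda\in k\setminus\F_3. \]
The operator $q=N_h-\lambda N_g$ kills $A^\perp$ and maps $V$ into $A$.
Therefore $q^2=qN_g=N_gq=0$.

Apply \eqref{AS} to $g_1=g$, $g_2=h$, with $f_1=-\lambda^3w/t^9$ and
$f_2=w/t^9$. We have $t^3\sigma_i\in R'$. The element
$\ell=\sigma_1+\lambda\sigma_2$ satisfies $\ell^3=\sigma_1+\lambda^3\sigma_2$,
so $t\ell\in R'$. Since
\[ T=\exp(\ell N_g+\sigma_2q)=1+\ell N_g+\tfrac12\ell^2N_g^2+\sigma_2q, \]
we may take $a=b=3$ for all $v,v'$. We obtain
$t^{-3}\omega(v,(N_h-\lambda^3N_g)v')\in R$, that is, $N_h=\lambda^3N_g$. This
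gives $\lambda^3=\lambda$, a contradiction.

\subsection{Characteristic 2}

Now let $p=2$, and write $N_g=g-1$.

\begin{lemma}\label{lagrangian}
The group $P$ acts trivially on $A^\perp/A$ and fixes pointwise a Lagrangian
subspace $L\supset A$.
\end{lemma}

\begin{proof}
We may assume that $\dim A^\perp/A=2$. Let $g\in P$. By \eqref{ranks},
$g^4=1$. Proposition \ref{jordan}, applied to $g^2$, gives
\begin{equation}\label{square}
\omega(N_gv,\,gN_gv)=\omega(v,g^2v)=0\qquad\text{for all }v\in V.
\end{equation}
Suppose that $g$ acts non-trivially on $A^\perp/A$, with fixed line $L'/A$.
Then $\omega(u,gu)\neq0$ for all $u\in A^\perp\setminus L'$. By \eqref{square},
$N_gV\subset L'$. Hence $V^g=(N_gV)^\perp$ contains the Lagrangian subspace
$L'$, and $g$ is an involution. But then $\omega(u,gu)=0$ for all $u$, a
contradiction.

So $P$ acts trivially on $A^\perp/A$, and $N_g^3=0$. By Lemma \ref{order4},
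$g^2=1$ for all $g\in P$. In particular, $N_g$ is self-adjoint and has
isotropic image. The induced map $\nu_g:\;V\arrow A^\perp/A$ therefore has rank
at most 1. Proposition \ref{jordan}, applied to $g$, $h$ and $gh$, gives
\[ 0=\omega(v,ghv)=\omega(v,N_gN_hv)=\omega(\nu_gv,\nu_hv). \]
Taking $v$ general, we see that all non-zero maps $\nu_g$ have the same image.
So there is a line $L/A\subset A^\perp/A$ with $N_gV\subset L$ for all
$g\in P$. Then $P$ fixes $L^\perp=L$ pointwise.
\end{proof}

By \eqref{sylow} and Lemma \ref{independent}, we can choose
$g_1,\dots,g_{n-1}\in P$ independent over $\F_2$. Regard each $N_{g_i}$ as a
linear map from $V/L=L^*$ to $L$. By Proposition \ref{jordan},
$\langle x,N_{g_i}x\rangle=0$ for $x\in L^*$. Identifying $\Lambda^{n-1}L$ with
$L^*$, we get
\[ N_{g_1}x\wedge\dots\wedge N_{g_{n-1}}x=\psi(x)\,x. \]
Here $\psi$ is regular outside the origin, so it is a homogeneous polynomial
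of degree $n-2$. By Lemma \ref{independent}, its zeros lie in the union of the
subspaces $V^g/L$ with $g\in P$, $g\neq1$. These have codimension $\geq2$, as
there are no transvections. Hence $\psi$ is a non-zero constant, and $n=2$.

If $\dim A=2$, we are done. Suppose that $\dim A=1$. For general $x$, all
vectors $N_gx$ lie in the line $x^\perp\subset L$. By Lemma \ref{independent},
$P=\{1,e\}$, and then $V^e=L$. The kernel of $G\arrow Sp(A^\perp/A)$ is a
2-group containing $P$, so it equals $P$. Thus $e$ is central. Hence $G$
preserves $L$ and the non-degenerate alternating form $\omega(v,N_ev')$ on
$V/L$. So $G$ acts on the plane $L$ with determinant 1. As it fixes the line
$A$, it acts unipotently on $L$ and on $V/L$. Therefore $G=P$ and $A=L$, a
contradiction. This completes the proof of Proposition \ref{isotropic}.
\rule{4pt}{4pt}

\section{Symplectic resolutions and reflection groups}\label{sec_main}

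\subsection{Unramified coverings of a resolution}

The next statement replaces Theorem 4.1 of \cite{V}. Bogomolov's argument,
given there, uses orbits of a one-dimensional torus containing a given element
of $G$. We use twisted arcs instead, since the element need not be semisimple.

\begin{proposition}\label{covering}
Let $Y\arrow V/G$ be any resolution, $G_0\subset G$ a normal subgroup, and
$Y_0$ the normalization of $Y$ in $k(V)^{G_0}$. If $Y_0\arrow Y$ is \'etale,
then $G_0=G$.
\end{proposition}

\begin{proof}
The variety $Y_0$ is proper and birational over $V/G_0$. By assumption, $G/G_0$
acts freely on it. Let $g\in G$. By Kummer and Artin--Schreier--Witt theory,
$K=k((t))$ has a cyclic field extension $K'$ with Galois group
$\langle g\rangle$. We use Definition \ref{arc} with $R=k[[t]]$. The ring $R'$
is a discrete valuation ring with residue field $k$.

The twisted arcs are Zariski dense in $V\otimes K'$, because they form an
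$R$-module containing a $K'$-basis. Choose one whose generic point lies over
the open set where $Y_0\arrow V/G_0$ is an isomorphism. It gives a
$\langle g\rangle$-equivariant morphism $\Spec R'\arrow V/G_0$. By properness,
this morphism lifts to $Y_0$. The lift is unique, hence equivariant. The image
of the closed point is fixed by $g$, so $g\in G_0$.
\end{proof}

\subsection{Generation by symplectic reflections}\label{sub_main}

We prove Theorem \ref{main}. By Corollary \ref{stabilizer}, it suffices to
treat $G$ itself. Let $G_0$ be the normal subgroup generated by the symplectic
reflections in $G$, and define $Y_0$ as in Proposition \ref{covering}.

Let $E\subset Y$ be a prime divisor. Extend $\ord_E$ to $k(V)$. Let
$Z\subset V$ be the centre of the extension, and $I\subset G$ its inertia
group. The group $I$ acts trivially on the residue field, which contains
$k(Z)$. So $I$ fixes $Z$ pointwise. If $E$ is not exceptional, then $Z$ is a
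hypersurface. If $E$ is exceptional, then $\codim Z=2$ by Theorem
\ref{divisors}. As $G$ contains no transvections, in both cases all
non-trivial elements of $I$ are symplectic reflections. Thus $I\subset G_0$.

It follows that $Y_0\arrow Y$ is \'etale in codimension 1. By the
Zariski--Nagata purity theorem (\cite{SGA}, X.3.1), a finite dominant morphism
from a normal variety to a smooth one with this property is \'etale.
Proposition \ref{covering} gives $G=G_0$. \rule{4pt}{4pt}

\subsection{Polynomial rings of invariants}\label{sub_poly}

We prove Theorem \ref{polynomial}. Following \cite{K}, let $\Gm$ act on
$V=W\oplus W^*$ by scaling $W^*$. By Proposition \ref{equivariant}, the action
lifts to the symplectic resolution $Y$. The composition
\[ q:\;Y\arrow V/G\arrow W/G \]
is $\Gm$-invariant. Over the free locus of $W/G$, it is the projection of the
cotangent bundle. Let $F$ be the component of the fixed locus containing the
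zero section. Then $F$ is smooth, and $q|_F:\;F\arrow W/G$ is proper and
birational. The weights of $TY$ along $F$ are $0$ and $1$. So the attracting
set $U$ of $F$ is open in $Y$. It is a bundle of affine spaces
$\rho:\;U\arrow F$, and $q=q\circ\rho$ on $U$.

Every prime divisor of $Y$ is mapped by $q$ to a set of codimension $\leq1$.
For a non-exceptional divisor this is clear. An exceptional divisor dominates
the image of $V^g=W^g\oplus(W^*)^g$ for a symplectic reflection $g$, by Theorem
\ref{divisors}, and $W^g$ is a hyperplane. Applying this to the closure of
$\rho^{-1}(D)$, we see that no prime divisor $D\subset F$ is contracted by
$q|_F$.

The variety $W/G$ is normal and $\Q$-factorial. The exceptional locus of a
birational morphism to such a variety has pure codimension 1 (\cite{D}, 1.40).
Hence $q|_F$ is an isomorphism, and $W/G$ is smooth. Since $k[W]^G$ is
positively graded, it is a polynomial ring. \rule{4pt}{4pt}

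\end{document}
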